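\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\utype}{utype}
\def\Difffor{\widehat{\mathrm{Diff}}(\mathbb C,0)}
\def\C{\mathbb C}
\def\F{\mathcal F}
\def\OO{\mathcal O}
\def\U{\mathcal U}
\def\M{\mathcal M}

\begin{document}

\title[Compact leaves: short proofs]
{Compact leaves of codimension one foliations: short proofs and unconditional factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main theorems of Claudon, Loray, Pereira and Touzet
on compact leaves of codimension one holomorphic foliations. They concern the
existence of foliations with a prescribed leaf, abelian holonomy, and
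factorization. Our proof of the factorization of foliations needs no hypothesis
on the normal bundle or the Ueda type of the leaf, and so answers a question of
these authors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a singular holomorphic foliation $\F$ of codimension one on a complex
manifold $X$. A compact leaf of $\F$ is a compact connected invariant
hypersurface $Y$ that avoids the singular set. Such a leaf has a holonomy
representation
\[
\rho:\pi_1(Y)\longrightarrow \mathrm{Diff}(\C,0)\subset\Difffor .
\]
The embedding $Y\subset X$ has two invariants of its own, the normal bundle $NY$
and the Ueda type $\utype(Y)$. Claudon, Loray, Pereira and Touzet \cite{CLPT}
relate these objects to the global geometry of $\F$ in five main theorems. We
prove all five, under the same letters, without using any statement of
\cite{CLPT}. The proofs of Theorems \ref{A}, \ref{C} and \ref{D} become much
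shorter. Theorem \ref{E} gets a proof with no case distinction, and loses two of
its hypotheses.

\subsection{Previous results}
The study of hypersurfaces with flat normal bundle goes back to Ueda \cite{Ueda}
and Neeman \cite{Neeman}. After \cite{CLPT}, the construction of formal
foliations was refined and used to classify formal neighborhoods, by Loray, Thom
and Touzet for elliptic curves \cite{LTT} and by Thom for trivial normal bundles
\cite{Thom}. Closed $1$-forms with poles on such hypersurfaces are studied
further in \cite{PT,Pereira}. The sequel \cite{CLPT2} extends Theorem \ref{D} to
quasi-projective manifolds, taking the compact case as an input.

\subsection{Existence}

\begin{THM}\label{A}
A smooth compact curve $Y$ with $Y^2=0$ in a germ of smooth surface $X$ is a
leaf of a regular formal foliation on the completion $Y(\infty)$ of $X$ along $Y$.
\end{THM}

The proof in \cite[\S3]{CLPT} normalizes coordinates through seven lemmas,
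computing a $2$-cocycle at each order. We retain its idea that an obstruction
can be removed by revising lower order terms. But we regard the foliation as a
line subbundle of $\Omega^1_X$, and then Serre duality on one thickening of $Y$
kills the obstruction, which never has to be computed.

\begin{THM}\label{B}
Let $Y$ be a smooth hypersurface of a compact K\"ahler manifold $X$. Let
$\mathcal L$ be a unitary flat line bundle on $X$ with
$\mathcal L_{|Y}=NY^{\otimes k}$, where $1\le k\le\utype(Y)$. Then $X$ carries an
$\mathcal L^*$-valued meromorphic $1$-form with polar divisor $(k+1)Y$, closed for
the unitary connection. The foliation it defines is transversely affine and has
$Y$ as a compact leaf.
\end{THM}

Here the original proof is already short, and ours only rephrases it.

\subsection{Abelian holonomy}

\begin{THM}\label{C}
Let $Y$ be a compact leaf, with abelian holonomy, of a codimension one foliation
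$\F$ on a projective manifold $X$. At least one of the following holds.
\begin{enumerate}
\item For some generically finite morphism $\pi:Z\to X$ from a projective
manifold, a closed rational $1$-form defines $\pi^*\F$.
\item The holonomy is formally linearizable, $NY$ has infinite order, and
$\utype(Y)=\infty$.
\end{enumerate}
\end{THM}

The division into cases, the use of formal functions along a fiber, and the
comparison with a global closed form come from \cite[\S6]{CLPT}. We reduce the
case of finite type to one statement: a certain period class on $Y$ extends to
$X$. This dispenses with the real blow-up and with the appendix on transverse
structures. In the case of a fiber, we do without the structure theory of
transversely affine foliations.

\subsection{Factorization}

\begin{THM}\label{D}
Let $Y$ be a compact K\"ahler manifold, and let $\rho:\pi_1(Y)\to\Difffor$ have
an image $G$ that is not virtually abelian. Then the center $Z(G)$ is finite, and
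$\pi_1(Y)\to G/Z(G)$ factors through an orbicurve.
\end{THM}

The strategy is that of \cite[\S8]{CLPT}: find a fibration, then apply Deligne's
semisimplicity theorem in the manner of Campana \cite{Campana}. One cocycle
replaces the infinite sequence of coordinate changes of
\cite[Proposition 8.3]{CLPT}, and one module replaces two inductions on jets.

\begin{THM}\label{E}
Let $\F$ be a codimension one foliation on a compact K\"ahler manifold $X$, with
a compact leaf $Y$ whose holonomy is not virtually abelian. Then $\F=\pi^*\mathcal G$
for a meromorphic map $\pi:X\dashrightarrow S$ to a projective surface and a
foliation $\mathcal G$ on $S$.
\end{THM}

In \cite{CLPT} this is proved when $NY$ has finite order $m$ and
$\utype(Y)\ge m$, by three separate arguments. Whether these hypotheses can be
dropped is Question 1.5 there, which to our knowledge had remained open. We show
that the fibration of Theorem \ref{D} extends to all orders off $Y$, because its
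base has genus at least two. The model for this argument is the stability of
fibrations under deformation, due to Horikawa \cite{Horikawa} and, for such
bases, to Siu and Beauville.

\subsection{Structure of the article}
Sections \ref{S:Ueda} and \ref{S:groups} collect the background. Theorems
\ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{S:formal},
\ref{S:global} and \ref{S:abelian}, and Theorems \ref{D} and \ref{E} in Section
\ref{S:factor}. The appendix writes out the last step of Theorem \ref{E}, which
\cite{CLPT} leaves to standard properties of the Chow scheme.

\section{Neighborhoods of divisors}\label{S:Ueda}

A \emph{fibration} is a surjective holomorphic map with connected fibers onto a
smooth compact curve. If $\Sigma$ is a unitary local system on a compact K\"ahler
manifold $M$, Hodge theory shows that
\begin{equation}\label{hodge}
H^1(M,\Sigma)\longrightarrow H^1(M,\Sigma\otimes\OO_M)\quad\text{is surjective.}
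\end{equation}

\subsection{Ueda type}
Let $Y\subset X$ be a smooth connected compact K\"ahler hypersurface such that
$N=NY$ has torsion Chern class. Let $I$ be its ideal, and $Y(n)$ the subspace
defined by $I^{n+1}$. The bundle $N$ has a unique unitary flat structure, so it
extends to a unitary flat bundle $\widetilde N$ on a tubular neighborhood. Put
$\U=\OO_X(Y)\otimes\widetilde N^{-1}$. Then $\utype(Y)$ is the least $k$ for which
$\U_{|Y(k)}$ is nontrivial, or $\infty$ if there is none. We have
$\utype(Y)\ge k$ exactly when $Y$ has local equations with
\begin{equation}\label{ueda}
y_i=\mu_{ij}(1+a_{ij}y_j^k)\,y_j,\qquad \mu_{ij}\in S^1,\quad a_{ij}\text{ holomorphic}.
\end{equation}
The type is infinite exactly when there are formal equations with
$y_i=\mu_{ij}y_j$ (see \cite{Ueda,Neeman}).

\begin{lemma}\label{L:finite}
Suppose that $k=\utype(Y)$ is finite.
\begin{enumerate}
\item The line bundle $\U_{|Y(k)}$ has infinite order.
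\item Formal functions on $Y(\infty)$ are constant.
\item If $X$ is projective, $\dim Y\ge2$ and $H$ is a general hyperplane section,
then $Y\cap H$ has finite type in $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
The exponential identifies the kernel of $\Pic Y(k)\to\Pic Y$ with the vector
space $H^1(I/I^{k+1})$, which gives (1). Restriction to $H$ is injective on this
space, since $H^1(Y,N^{-l}(-H))=0$ for all $l$ by Kodaira vanishing. This gives (3).

For (2), a nonconstant formal function, minus its value on $Y$, vanishes to some
order $r\ge1$. Its leading coefficient is a nonzero section of the flat bundle
$N^{-r}$, so it has no zeros. The local $r$-th roots of the function are then
equations with $y_i=\mu_{ij}y_j$, a contradiction.
\end{proof}

\subsection{Results of Neeman and Ueda}

\begin{thm}\label{T:NU}
Let $X$ be projective.
\begin{enumerate}
\item \cite[Theorem 5.1, p.~109]{Neeman} If $N$ is torsion and $\utype(Y)=\infty$,
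then $Y$ is the support of a fiber of a fibration on $X$.
\item \cite[Theorem 1]{Ueda} If $X$ is a surface and $\utype(Y)<\infty$, then $X-Y$
is strongly pseudoconvex. Thus it becomes a normal Stein surface when a (possibly
empty) curve with negative definite intersection matrix is contracted.
\end{enumerate}
\end{thm}

\section{Existence of formal foliations}\label{S:formal}

In this section $X$ is a surface. If $\utype(Y)=\infty$, the forms $dy_i$ define
the foliation. So let $k=\utype(Y)$ be finite, and choose equations as in
\eqref{ueda}.

\subsection{Auxiliary results}

\begin{lemma}\label{L:start}
The $y_i$ can be chosen so that the $dy_i$ span a line subbundle of
$\Omega^1_{X}|_{Y(2k+1)}$.
\end{lemma}
\begin{proof}
The functions $y_i^{-k}-\mu_{ij}^{-k}y_j^{-k}$ are holomorphic, and form a cocycle
with values in $E=\widetilde N^{-k}$. On $Y(k)$ we have $y_i=\mu_{ij}y_j$. So for
$0\le l\le k$, the flat sections of $E$ multiplied by $y_i^l$ form a unitary local
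system $\Sigma_l\subset E_{|Y(k)}$, with
$\Sigma_l\otimes\OO_Y=E\otimes I^l/I^{l+1}$. Applying \eqref{hodge} for
$l=0,\dots,k$ in turn, we see that the groups $H^1(\Sigma_l)$ span $H^1(Y(k),E)$.
Hence there are holomorphic functions $h_i$ and polynomials $P_{ij}\in\C[T]$ with
\[
(y_i^{-k}-h_i)-\mu_{ij}^{-k}(y_j^{-k}-h_j)\equiv P_{ij}(y_j) \pmod{I^{k+1}}.
\]
Replacing $y_i$ by $y_i(1-h_iy_i^k)^{-1/k}$ does not change it modulo $I^{k+1}$, so
we may assume $h_i=0$. Now differentiate and wedge with $dy_j$. We find that
$y_i^{-k-1}dy_i\wedge dy_j$ vanishes to order $k+1$, so $dy_i\wedge dy_j$ vanishes
to order $2k+2$.
\end{proof}

\begin{lemma}\label{L:hensel}
Let $n\ge2k+2$. Let $\M$ be a line subbundle of $\Omega^1_X|_{Y(n-1)}$ that is
spanned by the $dy_i$ on $Y(k)$. Then some line subbundle of $\Omega^1_X|_{Y(n)}$
agrees with $\M$ on $Y(n-k-1)$.
\end{lemma}
\begin{proof}
Since $(I^{n-k})^2\subset I^{n+1}$, the local solutions form a torsor under
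\[
\mathcal H=\mathcal Hom(\M,\Omega^1_X/\M)\otimes I^{n-k}/I^{n+1}
=\bigl(K_X\otimes\M^{-2}\otimes\OO_X((k-n)Y)\bigr)_{|Y(k)} .
\]
Local extensions of $\M$ itself differ by sections of $I^k\mathcal H$. It therefore
suffices to show that $H^1(I^k\mathcal H)\to H^1(\mathcal H)$ is zero.

The compact curve $Y(k)$ has dualizing sheaf $K_X((k+1)Y)_{|Y(k)}$. By Serre
duality, the map is zero provided that every section of
\[
\Lambda=\bigl(\M^2\otimes\OO_X((n+1)Y)\bigr)_{|Y(k)}
\]
vanishes on $Y$. Differentiating \eqref{ueda} gives
$dy_i\equiv\mu_{ij}(1+a_{ij}y_j^k)^{k+1}dy_j$ modulo $I^{k+1}$. Thus
$\M=\widetilde N^{-1}\otimes\U^{-k-1}$ on $Y(k)$, and
\[
\Lambda=\widetilde N^{\,n-1}\otimes\U^{\,n-2k-1}.
\]
This bundle has degree zero on $Y$, so a section that is nonzero on $Y$ would
trivialize it. Then $N^{n-1}$ would be trivial, hence also the unitary flat bundle
$\widetilde N^{n-1}$, hence also $\U^{n-2k-1}_{|Y(k)}$. As $n-2k-1>0$, this
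contradicts Lemma \ref{L:finite}(1).
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Start from Lemma \ref{L:start} and apply Lemma \ref{L:hensel} for
$n=2k+2,2k+3,\dots$. Step $n$ changes nothing on $Y(n-k-1)\supset Y(k)$. The
subbundles therefore converge to a line subbundle of $\Omega^1_{Y(\infty)}$ that is
the conormal bundle along $Y$. In dimension two it is automatically integrable.
\qed

\section{Existence of global foliations}\label{S:global}

\begin{proof}[Proof of Theorem \ref{B}]
By uniqueness of unitary structures, $\mathcal L^*=\widetilde N^{-k}$ near $Y$ as
flat bundles. By \eqref{ueda}, the $y_i^{-k}$ define a polar part of a section of
$\mathcal L^*$. Cover $X$ by open sets carrying meromorphic sections $w_i$ with this
polar part. By \eqref{hodge}, we can add holomorphic sections to the $w_i$ so that
all the differences $w_i-w_j$ are flat. Then the forms $\nabla w_i$ glue to a closed
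form with polar divisor $(k+1)Y$. In flat frames the $w_i$ are first integrals
related by affine maps. Near $Y$, the function $w_i^{-1/k}$ is a submersive first
integral vanishing on $Y$.
\end{proof}

\section{Groups of formal germs and fibrations}\label{S:groups}

\subsection{Normal forms}
A germ $z+az^{k+1}+\cdots$ with $a\neq0$ and $k\ge1$ is said to have \emph{tangency
order} $k$. The germs tangent to the identity form a torsion-free group. Put
\[
v_{k,\lambda}=\frac{z^{k+1}}{1+\lambda z^k}\,\partial_z,\qquad
\omega_{k,\lambda}=\frac{dz}{z^{k+1}}+\lambda\frac{dz}z,
\]
and let $\mathbb E_{k,\lambda}$ be the abelian group of germs
$\zeta\exp(tv_{k,\lambda})$ with $\zeta^k=1$ and $t\in\C$. The following facts are
classical \cite{CM,Loray}.

\begin{thm}\label{T:germs}\leavevmode
\begin{enumerate}
\item A germ whose multiplier is not a root of unity is formally linearizable, and
the jets that commute with its linear model are linear. If the germ converges and
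its multiplier has modulus $\ne1$, the linearization converges (Koenigs).
\item A germ of tangency order $k$ is formally conjugate to some
$\exp(v_{k,\lambda})$. The centralizer of this model and the stabilizer of
$\omega_{k,\lambda}$ are both equal to $\mathbb E_{k,\lambda}$.
\item An abelian subgroup of $\Difffor$ is conjugate to a linear group or to a
subgroup of some $\mathbb E_{k,\lambda}$.
\item Let $v$ be formally conjugate to $v_{k,\lambda}$. If $\exp(tv)$ converges for
all $t$ in a noncyclic subgroup of $\C$, then $v$ converges (\'Ecalle, Liverpool).
\end{enumerate}
\end{thm}

\subsection{Fibrations of K\"ahler manifolds}
Let $M$ be a compact K\"ahler manifold.

\begin{thm}\label{T:fib}\leavevmode
\begin{enumerate}
\item \cite[Theorem 1.10]{Catanese} Linearly independent classes
$a,b\in H^1(M,\C)$ with $a\cup b=0$ are pulled back by a fibration of $M$.
\item \cite{Campana}, \cite[Theorem 21]{Delzant} A character
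$\chi:\pi_1(M)\to\C^*$ of infinite order with $H^1(M,\C_\chi)\ne0$ is trivial on the
general fiber of a fibration of $M$.
\end{enumerate}
\end{thm}

\begin{thm}[Deligne]\label{T:Deligne}
Let $F$ be a smooth fiber of a fibration of $M$. Every triangularizable subquotient
of the monodromy representation on $H^1(F,\C)$ or $H_1(F,\C)$ has finite image.
\end{thm}

Indeed, by \cite[1.12, 1.13]{Deligne87} the representation is semisimple and its
irreducible summands underlie polarized variations of Hodge structure. So the rank
one summands are unitary. Their values are algebraic integers, and their Galois
conjugates are again summands. By Kronecker's theorem they have finite order.

\section{Abelian holonomy}\label{S:abelian}

\subsection{The formal closed form}
Let $X,Y,\F$ be as in Theorem \ref{C}, with $\dim X\geq 2$ (the case of a curve is
trivial). By Theorem \ref{T:germs}(3), there are local formal first integrals
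$z_i$, which are equations of $Y$, of one of two kinds.
\begin{itemize}
\item \emph{Linear case.} The $z_i/z_j$ are constant. We put $k=0$ and
$\hat\omega=dz_i/z_i$.
\item \emph{Parabolic case.} We have $z_i=\zeta_{ij}\exp(t_{ij}v_{k,\lambda})(z_j)$
with $\zeta_{ij}^k=1$, so $N$ is torsion. We put $\hat\omega=z_i^*\omega_{k,\lambda}$.
The cocycle $(t_{ij})$ defines a \emph{period class} $P\in H^1(Y,\C)$.
\end{itemize}
In both cases $\hat\omega$ is a closed form that generates $N^*\F((k+1)Y)$ on
$Y(\infty)$.

\subsection{Fiber of a fibration}

\begin{prop}\label{P:fiber}
If $Y$ supports a fiber $f^{-1}(b)$ of a fibration $f:X\to B$, then assertion (1)
of Theorem \ref{C} holds.
\end{prop}
\begin{proof}
Let $s$ be a rational function on $B$ that is a coordinate at $b$. We may assume
that $ds$ does not define $\F$. By the theorem on formal functions, the completion
at $b$ of $f_*N^*\F((k+1)Y)$ is $\C[[s]]\,\hat\omega$. So $\F$ is defined by a
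rational form $\omega=\hat g(s)\hat\omega$, which is holomorphic near the general
fiber. Then $d\omega=a\,ds\wedge\omega$ with $a=\hat g'/\hat g$. This equation shows
that $a$ is rational on $X$. Since $da\wedge ds=0$, it comes from $B$.

Over a Zariski open subset of $B$, let $g$ be a nonzero local solution of
$dg=ag\,ds$. The form $\omega/g$ is closed, so its restrictions to the fibers give a
nonzero flat section of $R^1f_*\C$. These sections span a local subsystem of rank
one, whose monodromy is finite by Theorem \ref{T:Deligne}. Hence $g$ becomes
single-valued after a finite base change. Let $Z\to X$ be a smooth projective model
of this base change.

By the invariant cycle theorem \cite[4.1.1]{Deligne71}, our flat section is induced
by a class on $Z$. As the section has type $(1,0)$, we can take this class to be a
holomorphic form $\beta$. Then $\omega\wedge ds=g\,\beta\wedge ds$, so $g$ is rational
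on $Z$. The closed form $\omega/g$ is the one we want.
\end{proof}

\subsection{Finite Ueda type}

\begin{prop}\label{P:finite}
If $\utype(Y)<\infty$, then $\hat\omega$ is the restriction of a rational form on $X$.
\end{prop}
\begin{proof}
\emph{Step 1. If $\hat\omega$ converges, then we are in the parabolic case and $P$
extends to $X$.} Cut $X$ by general hyperplanes down to a surface $S$. The curve
$C=Y\cap S$ has finite type by Lemma \ref{L:finite}(3). Let $E\subset S-C$ be the
exceptional curve of Theorem \ref{T:NU}(2). On a normal Stein surface, sections of a
reflexive sheaf defined near infinity extend (Hartogs' theorem, see
\cite[Chapter I]{BS}). So $\hat\omega_{|S}$ extends to a closed holomorphic form on
$S-(C\cup E)$.

The components of $C\cup E$ are independent in $H^2(S,\C)$, because $E$ is negative
definite and disjoint from $C$. The Gysin sequence and the Lefschetz theorem now give
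\[
H^1(S-(C\cup E),\C)=H^1(S,\C)=H^1(X,\C).
\]
Thus the class of $\hat\omega_{|S}$ comes from $X$. In particular $\hat\omega$ has no
residue, so we are in the parabolic case with $\lambda=0$. Its periods near $C$ are
then given by $P_{|C}$. Since $H^1(Y,\C)$ injects into $H^1(C,\C)$, the class $P$
extends to $X$.

\emph{Step 2. The same conclusion holds in general.} In the linear case the
multipliers are not all unitary, since the type is finite. Then $\hat\omega$ converges
by Koenigs' theorem, which contradicts Step 1. So we are in the parabolic case.
Putting $u_i=-1/(kz_i^k)$, we have
\begin{equation}\label{jump}
u_i-u_j+\lambda\log\frac{z_i}{\zeta_{ij}z_j}=t_{ij},
\end{equation}
where the logarithm vanishes on $Y$. The polar parts of the $u_i$ form a section of
$\OO_X(kY)/\OO_X$. Let $\xi\in H^1(X,\OO_X)$ be its coboundary. By \eqref{jump},
$\xi_{|Y}$ is the $(0,1)$-part of $P$.

Let $T\subset\C$ be the group of periods of $P$. The holonomy group contains
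$\exp(tv_{k,\lambda})$ for all $t\in kT$. If $T$ is not cyclic, then $\hat\omega$
converges by Theorem \ref{T:germs}(4), and Step 1 applies. If $T$ is cyclic, then $cP$
is real for some $c\ne0$. In that case $cP=(c\xi+\overline{c\xi})_{|Y}$, and again $P$
extends.

\emph{Step 3.} Choose an extension of $P$ to $X$ and replace its $(0,1)$-part by
$\xi$. It is still an extension of $P$. Hence there are local meromorphic functions
$w_i$ on $X$, with the same polar parts as the $u_i$, whose differences are constant
and equal to $t_{ij}$ along $Y$. By \eqref{jump}, the formal functions $h_i=u_i-w_i$
satisfy
\[
h_i-h_j+\lambda\log\frac{z_i}{\zeta_{ij}z_j}=0 .
\]
If $\lambda\neq0$, the equations $y_i=z_ie^{h_i/\lambda}$ satisfy $y_i=\zeta_{ij}y_j$,
and the type is infinite. So $\lambda=0$. The $h_i$ then glue, and are constant by
Lemma \ref{L:finite}(2). Thus $\hat\omega$ is the global form $dw_i$.
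\end{proof}

\subsection{Proof of Theorem \ref{C}}
If the type is finite, Proposition \ref{P:finite} gives (1) with $Z=X$. If the type is
infinite and $N$ is torsion, apply Theorem \ref{T:NU}(1) and Proposition
\ref{P:fiber}. If the type is infinite and $N$ is not torsion, we are in the linear
case, and (2) holds. \qed

\section{Factorization}\label{S:factor}

\subsection{Factorization on a finite cover}

\begin{prop}\label{P:cover}
In the setting of Theorem \ref{D}, there are a finite \'etale Galois cover $Y'\to Y$
and a fibration $p:Y'\to C$ with $g(C)\ge2$ such that $\rho_{|\pi_1(Y')}$ factors
through $\pi_1(C)$. The deck transformations permute the fibers of $p$.
\end{prop}
\begin{proof}
Let $\chi$ be the linear part of $\rho$, and choose $Y'$ so that $\chi(\pi_1(Y'))$ is
torsion-free. From now on we restrict $\chi$ to $\pi_1(Y')$. The group
$G'=\rho(\pi_1(Y'))$ is torsion-free and not abelian. It contains nontrivial
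commutators, so the least tangency order $\nu$ occurring in $G'$ is defined.

\emph{Step 1. The fibration.} Suppose that $\chi\ne1$. The $\nu$-jets of $G'$ are
determined by their multipliers, so they commute. By Theorem \ref{T:germs}(1), in a
suitable coordinate
\[
\rho(\gamma)=\chi(\gamma)\bigl(z+a(\gamma)z^{\nu+1}+\cdots\bigr).
\]
Then $\chi^{-\nu}a$ is a cocycle with values in $\C_{\chi^{-\nu}}$. It is not a
coboundary, since it is nonzero on $\ker\chi$. Theorem \ref{T:fib}(2) gives a
fibration $p$ such that $\chi^{-\nu}$, hence $\chi$, is trivial on the general fiber $F$.

Suppose that $\chi=1$, and write $g=z+a(g)z^{\nu+1}+\cdots$ for $g\in G'$. Choose $g_0$
with $a(g_0)\neq0$. We may assume that $g_0=\exp(v_{\nu,\lambda})$, and we put
$\omega=\omega_{\nu,\lambda}$. Each $g$ is an element of the flow of $v_{\nu,\lambda}$
composed with a germ $z+O(z^{\nu+2})$. So $g^*\omega-\omega$ has no pole, and equals
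$d\phi_g$ for some $\phi_g\in z\C[[z]]$. We have
\[
\phi_{gh}=\phi_g\circ h+\phi_h .
\]
The $\phi_g$ are not all zero, since $G'$ is not abelian. Write
$\phi_g=\sum_{j\ge r}b_j(g)z^j$, where $r\geq1$ and $b_r$ is not identically zero. The
coefficients of $z^r$ and $z^{r+\nu}$ show that $b_r$ is a homomorphism and that
\[
b_{r+\nu}(gh)-b_{r+\nu}(g)-b_{r+\nu}(h)=r\,b_r(g)\,a(h).
\]
Hence $b_r\cup a=0$. The two classes are independent, because $b_r(g_0)=0\ne a(g_0)$.
Theorem \ref{T:fib}(1) gives a fibration $p$ such that $a$ vanishes on the general
fiber $F$.

\emph{Step 2. The normal subgroup $K=\rho(\pi_1(F))$ of $G'$ is trivial.} In both
cases $K$ is tangent to the identity. Suppose that $K\neq1$, and let $m$ be its least
tangency order. Put $\mathfrak g_j=z^{j+1}\C[[z]]\partial_z$. Since
$[\mathfrak g_m,\mathfrak g_m]\subset\mathfrak g_{2m}$, the logarithm is a homomorphism
$K\to\mathfrak g_m/\mathfrak g_{2m}$, and it commutes with conjugation by $G'$. The
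span $V$ of its image is thus a quotient of the monodromy representation on
$H_1(F,\C)$. The action on $V$ is triangular, so it has finite image by Theorem
\ref{T:Deligne}.

If $\chi\ne1$, this is absurd: $V$ surjects onto $\mathfrak g_m/\mathfrak g_{m+1}$,
where the action is by $\chi^{\pm m}$. If $\chi=1$, then $m>\nu$ by Step 1, and
\[
[z^{\nu+1}\partial_z,z^{m+1}\partial_z]=(m-\nu)z^{m+\nu+1}\partial_z\notin\mathfrak g_{2m}.
\]
So $g_0$ acts on $V$ by a nontrivial unipotent map, which is absurd too.

\emph{Step 3. Conclusion.} The quotient of $\pi_1(Y')$ by the image of $\pi_1(F)$ is
the orbifold group of the base $C$ \cite[Theorem 17]{Delzant}. Since $G'$ is
torsion-free, $\rho$ factors through $\pi_1(C)$. Since $G'$ is not abelian, $g(C)\ge2$.
If $\gamma$ is a deck transformation, $\rho$ is trivial on $\gamma F$ as well. If
$\gamma F$ dominated $C$, the image of its fundamental group would have finite index in
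$\pi_1(C)$, and $G'$ would be finite. So $\gamma$ permutes the fibers.
\end{proof}

\subsection{Proof of Theorem \ref{D}}
By Theorem \ref{T:germs}(1),(2), a germ of infinite order has an abelian centralizer.
So $Z(G)$ is a torsion group. The linear part embeds it in a finitely generated abelian
group, so it is finite.

The fibration $p$ descends to a fibration of $Y$, whose general fiber is finitely
covered by $F$. The image in $G$ of the fundamental group of this fiber is a finite
normal subgroup $A$. Commutators of $G$ with $A$ lie in $A$ and are tangent to the
identity, so they are trivial. Hence $A\subset Z(G)$, and $\pi_1(Y)\to G/Z(G)$ factors
through the orbifold group of the base. \qed

\subsection{Extension of the fibration}
The next lemma is an elementary instance of the semi-negativity of $R^1p_*\OO$, which is
related to Fujita's semipositivity theorem \cite{Fujita}.

\begin{lemma}\label{L:vanishing}
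Let $p:M\to C$ be a fibration of a compact K\"ahler manifold. If $L$ is a line bundle
of positive degree on $C$ with a nonzero section, then every morphism
$L\to R^1p_*\OO_M$ is zero.
\end{lemma}
\begin{proof}
We claim that a global section $\sigma$ of $R^1p_*\OO_M$ that vanishes at a point $c$
is zero. By the Leray sequence $\sigma$ comes from $H^1(M,\OO_M)$, so it is represented
by $\bar\beta$ for a closed holomorphic $1$-form $\beta$. On a desingularization of any
component of $p^{-1}(c)$ we have $\bar\beta=\bar\partial u$. The function $u$ is
pluriharmonic, hence constant, so $\beta$ vanishes on $p^{-1}(c)$.

It follows that $\beta$ has a primitive near this fiber, and the primitive is constant
on the nearby compact fibers. By analytic continuation $\beta$ vanishes on all fibers.
So it is exact near each of them, and $\sigma=0$.

The claim shows that $R^1p_*\OO_M$ has no torsion. It also shows that a morphism from
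$L$ kills the given section of $L$, which has a zero. So the morphism is zero.
\end{proof}

Now let $X,Y,\F$ be as in Theorem \ref{E}, and apply Proposition \ref{P:cover} to the
holonomy. Extend $Y'\to Y$ to a cover $U'$ of a tubular neighborhood of $Y$, and pull
back $\F$ to $U'$. Cover $C$ by discs $D_i$ with coordinates $x_i$. The holonomy is
trivial on $Y_i=p^{-1}(D_i)$, so $\F$ has a first integral $z_i$ along $Y_i$ that is an
equation of $Y_i$. In particular $NY'=p^*N_0$ for a flat line bundle $N_0$ on $C$.

\begin{lemma}\label{L:lift}
Each $x_i\circ p$ extends to a formal function $\hat x_i$ along $Y_i$. Locally over
$D_i$, every formal function is a power series in $z_i$ with coefficients holomorphic
in $\hat x_i$.
\end{lemma}
\begin{proof}
Put $\mathcal A_r=p_*\OO_{Y'(r)}$, so that $\mathcal A_0=\OO_C$. There are exact sequences
\[
0\to N_0^{-r}\to\mathcal A_r\to\mathcal A_{r-1}
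\xrightarrow{\ \delta\ }R^1p_*\OO_{Y'}\otimes N_0^{-r}.
\]
Suppose that all the $x_i$ have been lifted to $\mathcal A_{r-1}$. By induction on the
order in $z_i$, the local sections of $\mathcal A_{r-1}$ are of the form $\phi(x_i,z_i)$.
Since $z_i$ lifts to all orders, Taylor's formula gives
\[
\delta\bigl(\phi(x_i,z_i)\bigr)=\partial_x\phi(x_i,0)\,\delta(x_i).
\]
Hence $dx_i\mapsto\delta(x_i)$ is a well-defined global morphism
$K_C\to R^1p_*\OO_{Y'}\otimes N_0^{-r}$. As $g(C)\geq2$, the bundle $K_C\otimes N_0^r$ has
positive degree, and it has a nonzero section by Riemann--Roch. So $\delta=0$ by Lemma
\ref{L:vanishing}. Since $H^1(D_i,N_0^{-r})=0$, each $x_i$ lifts to $\mathcal A_r(D_i)$.
\end{proof}

\subsection{Proof of Theorem \ref{E}}
Let $F\subset Y_i$ be a smooth fiber of $p$, say $F=\{x_i=0\}$. The formal submersion
$(\hat x_i,z_i)$ shows that the normal bundle of $F$ in $U'$ is trivial of rank two. It
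also defines a deformation of $F$ over $\C[[x,z]]$ with bijective Kodaira--Spencer map.
So the Douady space of $U'$ is a smooth surface at $[F]$, and the universal family maps
isomorphically onto a neighborhood of $F$. We obtain a proper holomorphic submersion
$q'$ from this neighborhood to a germ of surface, formally equivalent to
$(\hat x_i,z_i)$. The holomorphic function $z_i$ is constant on the compact fibers of
$q'$, so they are tangent to $\F$.

A deck transformation either moves $F$ off itself or acts on the germ of the Douady
space at $[F]$. So $q'$ descends to a neighborhood of the image of $F$ in $X$. Over a
small ball in the quotient base, it gives an open set $W\subset X-Y$ and a proper
submersion $q:W\to\mathbb B^2$ whose fibers are connected and tangent to $\F$. By Lemmas
\ref{L:global} and \ref{L:projective} below, $q$ extends to a meromorphic map
$\pi:X\dashrightarrow S$ to a projective surface, with connected general fibers tangent
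to $\F$. Therefore $\F$ is pulled back from $S$. \qed

\appendix
\section{The quotient surface}

We keep the notation of the last proof, and put $d=\dim X$. The fibers of $q$ form an
open subset of the Douady space of $X$. The irreducible component $S_0$ that contains
them is a surface, and it is compact because $X$ is K\"ahler \cite{Fujiki}. Let
$\mathcal Z\subset S_0\times X$ be the component of the universal family that contains
the graph of $q$. The projection $e:\mathcal Z\to X$ is surjective and generically
finite. The general member of the family is irreducible, and is tangent to $\F$ by
analytic continuation.

\begin{lemma}\label{L:global}
The map $e$ is bimeromorphic. Thus $q$ extends to a meromorphic map $\pi$ from $X$ to a
desingularization $S$ of $S_0$.
\end{lemma}
\begin{proof}
Otherwise two distinct members $Z,Z'$ pass through a general point $x$. The local inverse
of $e$ corresponding to $Z'$ gives a submersion $\tau:(X,x)\to S_0$ whose fibers are
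tangent to $\F$. It sends the local leaf through $x$ onto a germ of curve. It is not
constant on the germ $(Z,x)$, since $Z\neq Z'$. So the corresponding component of
$e^{-1}(Z)$ projects onto a compact curve in $S_0$. The members parametrized by this
curve sweep out a hypersurface that contains the local leaf.

Hence $\F$ has infinitely many invariant hypersurfaces. By the theorem of Jouanolou and
Ghys \cite{Ghys}, it has a nonconstant meromorphic first integral. The holonomy of $Y$ is
then finite, a contradiction.
\end{proof}

\begin{lemma}\label{L:projective}
The surface $S$ is projective.
\end{lemma}
\begin{proof}
This is clear if $X$ is projective, since $S_0$ then lies in a Hilbert scheme. In
general $S$ is dominated by a compact K\"ahler manifold, so it is a K\"ahler surface.
Suppose that it is not projective. By Kodaira's criteria \cite[Chapter IV]{BHPV}, it has a
nonzero holomorphic $2$-form, and its curves span a negative semidefinite subspace of
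$H^{1,1}(S,\mathbb R)$. So some class $\alpha\neq0$ in $H^{1,1}(S,\mathbb R)$ with
$\alpha^2\ge0$ is orthogonal to all curves. Let $\sigma$ be the pull-back of the $2$-form
to $X$, and let $l$ be its order of vanishing along $Y$.

We claim that $\sigma$ vanishes on an irreducible hypersurface $E\ne Y$ that meets $Y$. By
Lemma \ref{L:lift}, the forms $d\hat x_i\wedge dz_i$ are proportional to one another. They
are proportional to $\sigma$ near $F$, hence all along $Y'$. If there were no such $E$,
then $\sigma/z_i^l$ would vanish only in codimension at least two, and we would have
\[
d\hat x_i\wedge dz_i=h_i\,\sigma/z_i^l
\]
with $h_i$ free of poles. The restrictions of the $h_i$ to $Y'$ would form a nonzero
section of $p^*(T_C\otimes N_0^{l+1})$. This is impossible, since $T_C\otimes N_0^{l+1}$ has
negative degree.

Let $\varepsilon:\widetilde X\to X$ be a K\"ahler modification, isomorphic over $W$, on
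which $\pi$ becomes a holomorphic map $\tilde\pi$. Let $\widetilde E$ be the strict
transform of $E$. For a K\"ahler class $\kappa$, put $Q(a,b)=a\cdot b\cdot\kappa^{d-2}$ on
$H^{1,1}(\widetilde X,\mathbb R)$. We have $Q(\varepsilon^*Y,\varepsilon^*Y)=0$ and
$Q(\varepsilon^*Y,\widetilde E)>0$. So a combination of these two divisors has positive
square.

Neither divisor meets the general fiber of $q$, so neither dominates $S$, and both are
$Q$-orthogonal to $\tilde\pi^*\alpha$. But $\tilde\pi^*\alpha$ is nonzero and has
nonnegative square. This contradicts the Hodge index theorem.
\end{proof}

\end{document}
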